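\documentclass[12pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\nm}[1]{\|#1\|}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A differential characterisation of smooth superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the smooth functions which are locally superpositions of a given shape are characterised, away from a degenerate locus, by finitely many algebraic partial differential equations and the signs of finitely many differential polynomials. We then settle a conjecture of Filom, Farhoodi, and Kording on neural networks. The sign condition can be taken to be a conjunction of inequalities, as conjectured, for all networks with arbitrary node functions and all layered networks with weights and activation functions. If edges of the latter may skip layers, a disjunction can be unavoidable. The proof combines a homological analysis of the linearised problem with a Nash--Moser iteration.
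\end{abstract}

\section{Introduction}

Smooth superpositions satisfy differential equations. For example, if $F(x,y,z) = g(f(x,y),z)$ then $F_xF_{yz} = F_yF_{xz}$. Such equations have been used since Hilbert and Ostrowski to show that certain functions cannot be built from functions of fewer variables, see~\cite{Vit04}. It is natural to ask for a converse: if a smooth function satisfies the equations belonging to a given shape of superposition, is it a superposition of that shape?

Some qualifications are needed. The question is local, degenerate points have to be excluded, and inequalities may be required. The equation $F_{tt} = cF_{xx}$, for instance, leads to a sum of two real travelling waves when $c > 0$, but not when $c<0$. Filom, Farhoodi, and Kording~\cite{FFK21} conjectured that, with these qualifications, the converse holds for every feedforward neural network. They considered two settings, one in which neurons apply arbitrary smooth functions, and one in which they apply smooth activation functions to weighted sums. Positive answers were known for particular shapes. Buck treated $g(f(x,y),z)$ and nomographic functions~\cite{Buc79,Buc81}; sums of ridge functions with fixed directions are treated in~\cite{DS84}; and trees with distinct inputs, together with several small networks with repeated inputs, are treated in~\cite{FFJK19,FFK21}.

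Here we answer the question for all shapes. Differential elimination supplies candidate equations, but by itself it only gives formal solutions, and these need not come from smooth ones, as Lewy's example shows~\cite{Lew57}. So we must use something special to superpositions. Their linearisation is a functional equation
\[ h \; = \; \sum_v a_v \cdot (\gamma_v \circ u_v) \]
in unknown functions $\gamma_v$, of a kind that goes back to Abel and is studied in web geometry~\cite{PP15}. We show that, given its compatibility conditions, it can be solved using only differentiation and integration along the leaves of real foliations. The argument is an induction on the number of summands, and relies on Gabber's involutivity theorem~\cite{Gab81}.

Theorem~\ref{linear} gives the solution of the linearised problem, with estimates, and Theorem~\ref{solve} deduces the solution of the nonlinear one. Theorem~\ref{criterion} is the resulting characterisation, valid for every shape; its inequalities come as a finite list of alternatives. The conjecture asks for a single alternative. Theorem~\ref{conj} proves it in that form for all networks of the first kind and all layered networks of the second: the inequalities say that certain foliations determined by $F$ are real. Theorem~\ref{counter} shows that, for networks of the second kind with edges that skip layers, a single alternative need not suffice. We do not estimate the orders of the equations, and it would be interesting to know how they grow with the size of the network.

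\section{Schemes and networks}

Fix variables $x = (x_1,\ldots,x_n)$. A \emph{scheme} has \emph{nodes} $v = 1,\ldots,m$. Each node $v$ has an arity $d_v \geq 0$ and a tuple $u_v = (u_{v1},\ldots,u_{vd_v})$ of \emph{arguments}, which are real polynomials in $x,y_1,\ldots,y_{v-1}$. There is also an \emph{output} $e$, a real polynomial in $x,y_1,\ldots,y_m$. An \emph{environment} $\varphi$ assigns a smooth function $\varphi_v\colon \R^{d_v} \to \R$ to each node.

Let $k$ be the countable subfield of $\R$ generated by the coefficients of the scheme. Let $A$ be the polynomial ring over $k$ in $x$ and indeterminates $y_{v,\alpha}$, for $\alpha \in \N^{d_v}$, where $y_{v,0} = y_v$. Each $a \in A$ denotes a smooth function $a[\varphi]$ on $\R^n$, given by the recursion
\[ y_{v,\alpha}[\varphi] \; = \; (\partial^\alpha\varphi_v) \circ u_v[\varphi] \]
A germ of a function is \emph{computed} by the scheme if it is the germ of some $e[\varphi]$.

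We define derivations of $A$ by $\partial_i x_j = \delta_{ij}$ and
\[ \partial_i y_{v,\alpha} \; = \; \sum_j y_{v,\alpha + 1_j}\, \partial_i u_{vj} \]
so that $(\partial_i a)[\varphi] = \partial_i(a[\varphi])$. At any point, any finitely many of the $y_{v,\alpha}[\varphi]$ can be given arbitrary real values, by choosing Taylor polynomials for $\varphi_1,\ldots,\varphi_m$ in turn. We refer to this as \emph{interpolation}. It follows that $a = 0$ if $a[\varphi] = 0$ for all $\varphi$, and so that the $\partial_i$ commute. (This treatment of the derivatives of unknown functions as independent indeterminates is that of the canonical forms of~\cite{Plo20}, in the easy case where each function is applied only once.)

A \emph{network} is a finite directed acyclic graph whose sources are labelled by variables $x_i$, possibly with repetitions. Its other vertices are \emph{neurons}, and it has a unique sink, which is a neuron and gives the output. We read a network as a scheme in one of two ways.
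\begin{itemize}
\item In a \emph{general} network the nodes are the neurons, and the arguments of a neuron are its parents.
\item In a \emph{weighted} network there is first a node of arity $0$ for each edge $t \to v$, whose value is the \emph{weight} $w_{vt}$. Each neuron $v$ is then a node of arity $1$, with argument $u_v = \sum_t w_{vt}y_t$. Biases are absorbed in the activation functions $\varphi_v$.
\end{itemize}
Here $y_t$ means $x_i$ if $t$ is a source labelled $x_i$, and we put $w_{vt} = 0$ if there is no edge $t \to v$. A network is \emph{layered} if its vertices are arranged in layers, with the sources forming layer $0$, and every edge goes from one layer to the next. Networks are defined in~\cite{FFK21} as layer-to-layer schemes, with jumps represented by identity functions, but some examples there use edges that skip layers. For weighted networks the distinction matters, and we deal with both readings.

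A \emph{differential polynomial} $\Phi$ is a real polynomial in $x$ and indeterminates $z_\alpha$, for $\alpha \in \N^n$. We write $\Phi[F]$ for the result of substituting $\partial^\alpha F$ for $z_\alpha$. A \emph{criterion} for a scheme consists of finitely many differential polynomials $\Psi$, $\Phi_j$, $\Theta_i$ and a set $\Sigma$ of vectors of signs $\pm$ such that:
\begin{enumerate}
\item $\Psi$ does not vanish on all computed functions.
\item A smooth germ $F$ at a point $p$ with $\Psi[F](p) \neq 0$ is computed if, and only if, every $\Phi_j[F]$ vanishes near $p$ and the vector of signs of the $\Theta_i[F](p)$ is in $\Sigma$.
\end{enumerate}
The criterion is \emph{conjunctive} if its sign condition is just that all the $\Theta_i[F](p)$ are positive. As $\R \otimes_k A$ is a domain, the $\Phi_j$ of a criterion vanish on all computed functions.

The conjecture of~\cite{FFK21} says that every network has a conjunctive criterion whose polynomials involve only the derivatives of $F$. (For general networks it assumes that each neuron has fewer than $n$ parents; we will not need that.) The restriction to derivatives is harmless, as the functions computed by a network are closed under translation and under adding constants. Indeed, given any criterion, choose a computed $F_0$ and a point $p_0$ with $\Psi[F_0](p_0) \neq 0$. Substitute $p_0$ and $F_0(p_0)$ for $x$ and $z_0$ in $\Psi$ and the $\Theta_i$, and replace each $\Phi_j$ by its coefficients as a polynomial in $x$ and $z_0$. The result is a criterion of the required form.

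\section{Foliations and differentials}

Fix a scheme. Let $L$ be the field of fractions of $A$, and let $K$ be the subfield generated over $k(x)$ by the $\partial^\alpha e$. Let $\fp$ be the prime ideal of those differential polynomials over $k$ that vanish on $e$. We write $D = L[\partial_1,\ldots,\partial_n]$ for the Noetherian ring of linear differential operators over $L$, and $\cT$ for its subspace $\bigoplus_i L\partial_i$. Modules are left modules.

A \emph{foliation} is an $L$-subspace $G$ of $\cT$ closed under commutators. Its reduced echelon basis has the form
\[ X_j \; = \; \partial_j + \sum_{l \notin J} b_{jl}\partial_l \qquad (j \in J) \]
and we call the $b_{jl}$ the \emph{coordinates} of $G$. The $X_j$ commute, since their commutators lie in $G$ and involve only the $\partial_l$ with $l \notin J$. Let $D_G$ be the subring generated by $L$ and $G$. The monomials in these $\partial_l$ form a basis of $D$ as a right $D_G$-module, and an $L$-basis of
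\[ M_G \; = \; D/DG \]

The \emph{support} of a finitely generated $D$-module is its characteristic variety, that is, the zero set of the annihilator of its associated graded module over the ring of symbols $L[\xi_1,\ldots,\xi_n]$, see~\cite{Bjo79}. In a short exact sequence the support of the middle term is the union of the other two. The same notions apply to $D_G$-modules. We write $G^\perp$ for the linear space on which the symbols of $G$ vanish. The graded module of $M_G$ is the coordinate ring of $G^\perp$, which is a domain. So:
\begin{equation} \label{pure}
\mbox{every non-zero submodule of $M_G$ has support $G^\perp$.}
\end{equation}
Say that an element $\omega$ of a $D$-module is \emph{negligible at $G$} if the support of $D\omega$ does not contain $G^\perp$. As $G^\perp$ is irreducible, such elements form a submodule. An element killed by a foliation $G' \not\subseteq G$ is negligible at $G$. By~(\ref{pure}), an element of a direct sum with a non-zero component in a summand $M_G$ is not. All of this applies equally over any differential field extending $L$.

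Let $\Omega = \Omega_{L/k(x)}$ be the space of K\"ahler differentials. It is a $D$-module, with $\partial_i(a\,db) = \partial_i a\, db + a\, d\partial_i b$. For each node we set
\[ G_v = \{X \in \cT \mid Xu_{vj} = 0 \mbox{ for all } j\} \qquad\qquad \theta_v = dy_v - \sum_j y_{v,1_j}\,du_{vj} \]
and write $M_v$ for $M_{G_v}$. We also fix a subtuple $\hat{u}_v$ of $u_v$, of length $c_v = n - \dim G_v$, whose gradients are linearly independent over $L$.

\begin{lemma} \label{diff} \mbox{}
\begin{enumerate}
\item The $\theta_v$ generate a submodule of $\Omega$ isomorphic to $\bigoplus_v M_v$, with $\theta_v$ corresponding to the generator of $M_v$. We have $de = \sum_v a_v\theta_v$, for some $a_v \in A$.
\item We have $D\,de \cong L \otimes_K \Omega_{K/k(x)}$ and $\Omega/D\,de = \Omega_{L/K}$. There are finitely many $\Phi_j \in \fp$ whose linearisations $\Phi_j' = \sum_\alpha (\partial\Phi_j/\partial z_\alpha)[e]\,\partial^\alpha$ generate the annihilator of $de$ in $D$.
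\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta_{v,\alpha} = dy_{v,\alpha} - \sum_j y_{v,\alpha+1_j}\,du_{vj}$. These are obtained from the basis $dy_{v,\alpha}$ of $\Omega$ by a unitriangular change over $A$. So they form a basis, and $de$ has the stated form. Direct calculation gives
\[ \partial_i \theta_{v,\alpha} \; = \; \sum_j (\partial_i u_{vj})\,\theta_{v,\alpha+1_j} \]
Thus $G_v$ kills $\theta_v$ and the sum of the $D\theta_v$ is direct. Choose $Y_1,\ldots,Y_{c_v} \in \cT$ dual to $\hat{u}_v$. The monomials $Y^\beta$ span $M_v$. Modulo the submodule spanned by those $\theta_{v,\alpha}$ for which $\alpha$ involves an argument outside $\hat{u}_v$, we have $Y^\beta\theta_v = \theta_{v,\beta}$. So $M_v \to D\theta_v$ is injective.

For the second part, the map $L \otimes_K \Omega_{K/k(x)} \to \Omega$ is injective, as the characteristic is zero. Its image is spanned by the $d\partial^\alpha e = \partial^\alpha de$, and its cokernel is $\Omega_{L/K}$. The relations between the $d\partial^\alpha e$ are spanned by the differentials of the members of $\fp$, and finitely many suffice over the Noetherian ring $D$.
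\end{proof}

Choose a minimal set $E$ of nodes for which the projection $D\,de \to \bigoplus_{v \in E}M_v$ is injective. We call the members of $\cE = \{G_v \mid v \in E\}$ the \emph{essential} foliations. The next lemma says that they are determined by the output. By a \emph{pair of realisations} we mean two differential embeddings $j_1,j_2\colon L \to L'$ that agree on $K$, where $L'$ is a countable differential field.

\begin{lemma} \label{essential} \mbox{}
\begin{enumerate}
\item If $a \in L$ and $j_1a = j_2a$ for every pair of realisations, then $a \in K$.
\item For every pair of realisations, $j_1\cE = j_2\cE$, as sets of foliations over $L'$.
\item Let $b_1,\ldots,b_q$ be the distinct coordinates of essential foliations. Then the polynomial $Q(s) = \prod_l (s - b_l)$ has its coefficients in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
In characteristic zero the ring $L \otimes_K L$ is reduced, and its minimal primes are differential ideals. Each of them gives a pair of realisations. So the hypothesis of the first part implies that $a \otimes 1 = 1 \otimes a$, whence $a \in K$.

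For the second part, each $j_i$ embeds $L' \otimes_K \Omega_{K/k(x)}$ in $\bigoplus_{v \in E} M_{j_iG_v}$. Fix $v \in E$. By minimality, there is a non-zero submodule $N$ which the first embedding sends into $M_{j_1G_v}$. Its support is $(j_1G_v)^\perp$, by~(\ref{pure}). Using the second embedding and~(\ref{pure}) again, this support is also a union of some of the $(j_2G_w)^\perp$, with $w \in E$, and so it is one of them. We conclude by symmetry. The third part follows from the first two.
\end{proof}

\section{The linearised problem}

We will solve the linearised problem on small balls, keeping track of the dependence on their radius. We write $\nm{\cdot}_s$ for the $C^s$ norm, $B$ for the closed unit ball of $\R^n$, and $C_b^\infty$ for the smooth functions all of whose derivatives are bounded. We use the standard tame estimates for products, composites, inverse and implicit functions, and flows, see~\cite{Ham82}. They say that, if a fixed number of derivatives of the data are bounded, and denominators and Jacobians stay away from zero, then the $C^s$ norm of the result is bounded linearly in the $C^{s+1}$ norms of the data.

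A \emph{base point} is a pair $(\varphi,p)$ of an environment and a point of $\R^n$. Given also $0 < \varepsilon \leq 1/2$ and $g = (g_v)$, with $g_v \in C_b^\infty(\R^{c_v})$, we define a perturbed environment by
\[ \varphi^g_v(u) \; = \; \varphi_v(u) + g_v\big((\hat{u} - \hat{u}_v[\varphi](p))/\varepsilon\big) \]
where $\hat{u}$ is the subtuple of $u$ corresponding to $\hat{u}_v$. We rescale, setting
\[ a^g(\zeta) = a[\varphi^g](p + \varepsilon\zeta) \qquad\quad U^g_v = (\hat{u}_v^g - \hat{u}_v[\varphi](p))/\varepsilon \qquad\quad P(g) = e^g|_B \]
By the chain rule, the derivative of $P$ is
\begin{equation} \label{Pprime}
P'(g)\gamma \; = \; \sum_v a_v^g \cdot (\gamma_v \circ U_v^g)
\end{equation}
For an integer $\mu \geq 1$, we say that $(g,\varepsilon)$ is \emph{$\mu$-admissible} if $\nm{g}_\mu \leq \varepsilon^\mu$ and $\varepsilon$ is sufficiently small. In what follows, the bound on $\varepsilon$ and the constants $C$, $C_s$ may depend on the base point, but not on $g$ or $\varepsilon$. The integers $\mu$ never depend on the base point or on $s$.

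Suppose that the denominator of $a \in L$ does not vanish at the base point. Then, for $\mu$ large enough in terms of $a$, and for $\mu$-admissible pairs, we have
\begin{equation} \label{coeff}
\nm{a^g}_s + \nm{U_v^g}_s \; \leq \; C_s(1 + \varepsilon^{-\mu}\nm{g}_{s+\mu})
\end{equation}
on any fixed ball. Further, as $\varepsilon \to 0$, $a^g$ tends to a constant and $U^g_v$ to a linear map, in the $C^3$ norm and uniformly in $g$. To see this, write $g = \varepsilon^\mu\tilde{g}$. By induction on the nodes, $(y_v^g - y_v[\varphi](p))/\varepsilon$, $U_v^g$, and $a^g$ are composites of derivatives of the $\tilde{g}_v$, each multiplied by a positive power of $\varepsilon$, and of fixed functions that are smooth in all their arguments, including $\varepsilon$ at $0$. The standard estimates therefore apply uniformly in $\varepsilon$.

A \emph{tame operator} $T$ consists of a non-zero $H \in A$, an integer $\mu$, and, for every base point with $H[\varphi](p) \neq 0$ and every $\mu$-admissible pair, a linear map $T\colon C^\infty(B) \to C^\infty(B)$, such that
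\begin{equation} \label{tame}
\nm{Th}_s \; \leq \; C_s\,\varepsilon^{-\mu}\big(\nm{h}_{s+\mu} + \nm{g}_{s+\mu}\nm{h}_\mu\big) \qquad (s \geq 0)
\end{equation}
We identify two tame operators if they agree after passing to a common multiple of their $H$ and a larger $\mu$. Tame operators are closed under sums and composition (add the $\mu$), and so form a ring $\cO$. There is a homomorphism $D \to \cO$, sending $a \in L$ to multiplication by $a^g$ and $\partial_i$ to $\varepsilon^{-1}\partial/\partial\zeta_i$.

Say that a $D$-module $N$ is \emph{good} if $\cO \otimes_D N$ is a projective $\cO$-module and $\mathrm{Tor}^D_i(\cO,N) = 0$ for all $i > 0$. If $0 \to N' \to N \to N'' \to 0$ is exact and $N''$ is good, then the sequence is split exact after tensoring with $\cO$, and
\begin{equation} \label{twothree}
\mbox{$N$ is good} \iff \mbox{$N'$ is good.}
\end{equation}
Our supply of good modules comes from the Poincar\'e lemma along a foliation.

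\begin{lemma} \label{poincare}
Let $G$ be a foliation and let $N$ be a $D_G$-module of finite dimension over $L$. Then $D \otimes_{D_G} N$ is good. In particular, $M_G$ is good.
\end{lemma}
\begin{proof}
Let the echelon basis $X_j$ of $G$ act on a column of $d$ basis vectors of $N$ by matrices $\Gamma_j$ over $L$. The matrix operators $\nabla_j = X_j - \Gamma_j$ commute, as their commutators have order zero and kill that column. Right multiplication by the $\nabla_j$ on $D^d$ defines a Koszul complex. It is a free resolution of $D \otimes_{D_G} N$, since the symbols of the $X_j$ are a regular sequence. Its differentials are right multiplication by the matrices $\delta_q$ of the exterior derivative along $G$, twisted by $\nabla$, from $q$-forms to $(q+1)$-forms. It is enough to find matrices $I_q$ over $\cO$ with
\begin{equation} \label{homotopy}
\delta_{q-1}I_q + I_{q+1}\delta_q = 1 \qquad (q \geq 1)
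\end{equation}
For then the higher Tor groups vanish, and $\delta_0I_1\delta_0 = \delta_0$, so that the cokernel is projective.

Take $H$ to be a common denominator of the $\Gamma_j$ and the coordinates of $G$. The rescaled vector fields $\varepsilon X_j$ commute and are $C^3$-close to constant fields on any fixed ball. Let $\kappa(t,w)$ be the point reached by flowing along them for times $t = (t_j)$, starting from the point $w$ of the subspace where $\zeta_j = 0$ for all $j \in J$. On any fixed ball, $\kappa$ is $C^3$-close to a linear isomorphism, and so $|\kappa|^2$ has positive definite Hessian. Let $c(w)$ be the value of $t$ minimising $|\kappa(t,w)|^2$; it is smooth, by the implicit function theorem. Every non-empty slice $\{t \mid \kappa(t,w) \in B\}$ is then convex and contains $c(w)$. So the maps
\[ \kappa(t,w) \; \mapsto \; \kappa\big(c(w) + \sigma(t - c(w)),\,w\big) \qquad (0 \leq \sigma \leq 1) \]
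send $B$ into itself, and contract it along the leaves.

Solve $X_jY = \Gamma_j^g Y$ for an invertible matrix function $Y$ equal to the identity at $t = 0$. Conjugation by $Y$ turns $\varepsilon\nabla_j$ into $\partial/\partial t_j$. The usual homotopy formula for the contraction, with $w$ as a parameter, now gives~(\ref{homotopy}) on $B$. Each entry of $I_q$ is an integral over $\sigma$ of operators built from composition with the contraction and multiplication by entries of $Y^{\pm 1}$ and $t - c(w)$. These are tame, by~(\ref{coeff}) and the standard estimates.
\end{proof}

For any set $I$ of nodes we put
\[ N_I \; = \; \Big(\bigoplus_{v \in I} M_v\Big) \Big/ \, D\sum_{v \in I} a_v\theta_v \]
This is the module of the homogeneous equation $\sum_{v \in I} a_v \cdot (\gamma_v \circ u_v) = 0$. The next lemma is the main step. Its complex is analogous to those used for subspace arrangements in commutative algebra~\cite{Der07}. We need Gabber's theorem~\cite{Gab81}: if the associated graded ring of a filtered ring is a commutative Noetherian $\mathbb{Q}$-algebra, then the radical ideal defining the support of any finitely generated module is closed under Poisson brackets.

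\begin{lemma} \label{cube}
Every $N_I$ is good.
\end{lemma}
\begin{proof}
We use induction on $|I|$, starting from $N_\emptyset = 0$. Setting generators equal to zero gives surjections $N_{I'} \to N_{I''}$ for $I'' \subseteq I'$. With the usual alternating signs these form a complex $C$:
\[ 0 \longrightarrow N_I \longrightarrow \bigoplus_{I' \subseteq I,\ |I'| = |I| - 1} N_{I'} \longrightarrow \bigoplus_{I' \subseteq I,\ |I'| = |I| - 2} N_{I'} \longrightarrow \cdots \longrightarrow N_\emptyset \longrightarrow 0 \]
Let $G$ be the least foliation containing the $G_v$, for $v \in I$. The same definitions, with $D_G$ in place of $D$, give a complex $C_G$ such that $C = D \otimes_{D_G} C_G$. We claim that its cohomology has finite dimension over $L$.

Fix $v \in I$. Up to a shift, $C_G$ is the cone of a surjective map from the complex of its terms with $v \in I'$ to the complex of its other terms. So it has the same cohomology as the kernel of that map. The terms of the kernel are sums of cyclic modules generated by $\theta_v$, which $G_v$ kills. So the symbols of $G_v$ vanish on the support of the cohomology. This holds for every $v \in I$. The Poisson bracket of the symbols of two vector fields is the symbol of their commutator, and so, by Gabber's theorem, all the symbols of $G$ vanish on that support. The claim follows.

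As $D$ is free over $D_G$, Lemma~\ref{poincare} now shows that the cohomology modules of $C$ are good. By induction, so are its terms in positive degrees. We apply~(\ref{twothree}) repeatedly, working down from the top degree: for $q \geq 1$, if the coboundaries in degree $q+1$ are good, then so are the cocycles in degree $q$, and hence so are the coboundaries in degree $q$. Finally, $N_I$ is an extension of the coboundaries in degree $1$ by the cohomology in degree $0$, and so it is good.
\end{proof}

\begin{theorem}[Linear Solvability] \label{linear}
There are a non-zero $H \in A$ and an integer $\mu$ with the following property. At every base point with $H[\varphi](p) \neq 0$, and for all $\mu$-admissible pairs, there are linear maps $V\colon C^\infty(B) \to \bigoplus_v C_b^\infty(\R^{c_v})$ and $W_j\colon C^\infty(B) \to C^\infty(B)$, satisfying the estimates~(\ref{tame}), such that
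\[ h \; = \; P'(g)Vh + \sum_j W_j\Phi_j'h \qquad (h \in C^\infty(B)) \]
\end{theorem}
\begin{proof}
Taking $I$ to be the set of all nodes, we have an exact sequence
\[ 0 \longrightarrow D\Big/\sum_j D\Phi_j' \longrightarrow \bigoplus_v M_v \longrightarrow N_I \longrightarrow 0 \]
by Lemma~\ref{diff}. Its terms are all good, by Lemmas~\ref{poincare} and~\ref{cube} and~(\ref{twothree}). So $\cO/\sum_j \cO\Phi_j'$ is a retract of $\bigoplus_v \cO \otimes_D M_v$, and the quotient map from $\cO$ onto it has a section. Let $S_v \in \cO$ be the image of $\theta_v$ under the retraction followed by the section. Then, for some $W_j \in \cO$,
\[ G_vS_v = 0 \qquad\qquad \sum_v a_vS_v + \sum_j W_j\Phi_j' = 1 \]

By~(\ref{Pprime}), it remains to write $S_vh$ as $(Vh)_v \circ U_v^g$. Take $\kappa$ and $c$ as in the proof of Lemma~\ref{poincare}, for the foliation $G_v$. As the slices are connected, $(S_vh) \circ \kappa$ depends only on $w$. So does $U_v^g \circ \kappa$. If we make $H$ a multiple of a non-zero maximal minor of the gradients of $\hat{u}_v$, then the latter function of $w$ is close to a linear isomorphism. Let $\mathsf{X}$ be a linear operator extending smooth functions on $B$ to smooth functions supported in $2B$, bounded in every $C^s$ norm~\cite{See64}. We define $(Vh)_v$ by
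\[ (Vh)_v\big(U_v^g(\kappa(0,w))\big) \; = \; (\mathsf{X}S_vh)\big(\kappa(c(w),w)\big) \]
for $w$ in a large fixed ball. If $c_v = 0$ this is a constant; otherwise it vanishes near the boundary of that ball, and we extend it by zero. The estimates follow as before.
\end{proof}

\section{Sufficiency}

We pass to the nonlinear problem by the method of Nash and Moser, in the form that Hamilton developed for exact sequences~\cite{Ham82}. Since our constants grow as $\varepsilon \to 0$, we give the iteration in full.

\begin{theorem}[Solvability] \label{solve}
Let the $\Phi_j$ and $H$ be as in Theorem~\ref{linear}. There is an integer $r$, depending only on the scheme, with the following property. Suppose that $F$ is smooth near $p$, that every $\Phi_j[F]$ vanishes near $p$, and that $F$ has the same $r$-jet at $p$ as some $e[\varphi]$ with $H[\varphi](p) \neq 0$. Then the germ of $F$ at $p$ is computed.
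\end{theorem}
\begin{proof}
We work at the base point $(\varphi,p)$, allowing constants to depend also on $F$. Put $f(\zeta) = F(p + \varepsilon\zeta)$ and $h(g) = f - P(g)$. We may increase $\mu$, by an amount depending only on the scheme, so that $V$ satisfies~(\ref{tame}) and, for admissible $g$ and $g + \gamma$, with $h = h(g)$:
\begin{align}
\nm{h}_s & \leq C_s(1 + \varepsilon^{-\mu}\nm{g}_{s+\mu}) \label{Ea}\\
\nm{h - P'(g)Vh}_0 & \leq C\varepsilon^{-\mu}\nm{h}_\mu^2 \qquad (\mbox{if } \nm{h}_\mu \leq 1) \label{Eb}\\
\nm{P(g+\gamma) - P(g) - P'(g)\gamma}_0 & \leq C\varepsilon^{-\mu}\nm{\gamma}_\mu^2 \label{Ec}
\end{align}
The first of these is~(\ref{coeff}) and the third is Taylor's formula. For the second, $\Phi_j$ vanishes on both $F$ and $e[\varphi^g]$. So $\Phi_j'h$ is a polynomial in the derivatives of $h$ with no terms of degree less than two, whose coefficients are functions $a^g$ multiplied by powers of $\varepsilon^{-1}$. We then apply Theorem~\ref{linear}. Note also that $P'(g)$ is uniformly bounded in the $C^0$ norm.

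Let $\mathsf{S}_t$, for $t \geq 1$, be the usual smoothing operators on $C_b^\infty$, with
\[ \nm{\mathsf{S}_t\gamma}_{s+l} \leq C_{s,l}\,t^l\nm{\gamma}_s \qquad\qquad \nm{\gamma - \mathsf{S}_t\gamma}_0 \leq C_l\,t^{-l}\nm{\gamma}_l \]
Set $r = 100\mu$, $t_0 = 1/\varepsilon$, $t_{i+1} = t_i^{3/2}$, $g_0 = 0$, and
\[ h_i = h(g_i) \qquad\quad \gamma_i = \mathsf{S}_{t_i}V_ih_i \qquad\quad g_{i+1} = g_i + \gamma_i \]
where $V_i$ is $V$ at $g_i$. We claim that, if $\varepsilon$ is small enough, then for every $i$ the $g_0,\ldots,g_i$ are admissible, $\nm{h_j}_\mu \leq 1$ for $j < i$, and
\[ \nm{h_i}_0 \; \leq \; t_i^{-100\mu} \]
This holds for $i = 0$, as $\nm{h_0}_0 \leq C\varepsilon^{r+1}$. Assume it holds up to $i$. For $j < i$ and $s \geq 2\mu$, (\ref{tame}) and~(\ref{Ea}) give
\[ \nm{\gamma_j}_s \; \leq \; C_s t_j^{2\mu}\nm{V_jh_j}_{s - 2\mu} \; \leq \; C_s t_j^{4\mu}(1 + \nm{g_j}_s) \]
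Now $\prod_{j<i}t_j \leq t_i^2$, and $t_i \geq 2^{(3/2)^i}$ dominates the $i$th power of any constant. So, with constants independent of $i$, we have $\nm{g_i}_s \leq C_st_i^{9\mu}$, and then $\nm{h_i}_s \leq C_st_i^{10\mu}$, for all $s$. Using the inequality $\nm{h}_s \leq C_s\nm{h}_0^{9/10}\nm{h}_{10s}^{1/10}$, and then~(\ref{tame}), we obtain
\begin{equation} \label{small}
\nm{h_i}_s \leq C_st_i^{-89\mu} \qquad\qquad \nm{V_ih_i}_s + \nm{\gamma_i}_s \leq C_st_i^{-79\mu}
\end{equation}
So $\nm{h_i}_\mu \leq 1$. Summing the bounds on $\gamma_0,\ldots,\gamma_i$ gives $\nm{g_{i+1}}_\mu \leq C\varepsilon^{79\mu} \leq \varepsilon^\mu$. Finally,
\[ h_{i+1} = \big(h_i - P'(g_i)V_ih_i\big) + P'(g_i)(V_ih_i - \gamma_i) - \big(P(g_{i+1}) - P(g_i) - P'(g_i)\gamma_i\big) \]
We estimate the three terms by~(\ref{Eb}), by the smoothing inequality with $l = 79\mu$, and by~(\ref{Ec}). This gives $\nm{h_{i+1}}_0 \leq Ct_i^{-157\mu} \leq t_{i+1}^{-100\mu}$, and the claim is proved.

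By~(\ref{small}), the $g_i$ converge in every $C^s$ norm to some $g$ with $h(g) = 0$. So $F = e[\varphi^g]$ on the ball of radius $\varepsilon$ about $p$.
\end{proof}

Fix any $r$ for which Theorem~\ref{solve} holds. Let $\fp_r$ be the ideal of members of $\fp$ of order at most $r$, and let $Z$ be its real zero set in the space of $r$-jets. Let $J \subseteq Z$ be the set of $r$-jets of computed germs, and let $J_H \subseteq J$ be the set of those that come from base points with $H[\varphi](p) \neq 0$.

\begin{theorem}[Characterisation] \label{criterion}
Every scheme has a criterion.
\end{theorem}
\begin{proof}
By interpolation, $J$ is the image of a Euclidean space under a polynomial map defined over $k$, and $J_H$ is the image of the dense subset where $H \neq 0$. By the Tarski--Seidenberg theorem~\cite{BCR98}, membership of $J_H$ is determined on $Z$ by the signs of finitely many polynomials $\Theta_i$ over $k$. We may discard those in $\fp$. Let $\Psi_0$ be the product of the others, so that $\Psi_0 \notin \fp$. Membership of $J_H$ is locally constant on the part of $Z$ where $\Psi_0 \neq 0$, and $J_H$ is dense in $J$. So:
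\begin{equation} \label{agree}
\mbox{$J$ and $J_H$ agree wherever $\Psi_0 \neq 0$.}
\end{equation}
Take $\Psi = \Psi_0$, add generators of $\fp_r$ to the $\Phi_j$, and let $\Sigma$ consist of the vectors of non-zero signs that occur on $J_H$. The conditions are necessary by~(\ref{agree}), and sufficient by Theorem~\ref{solve}.
\end{proof}

We remark that the theorem remains true if certain nodes are required to carry the same function, as when all neurons share one unknown activation. Following the separation argument of~\cite{Plo20}, merge such nodes whenever their argument tuples are equal in $A$, and multiply $H$ by the squared distances between the argument tuples of those that remain. For small $\varepsilon$, Theorem~\ref{solve} then yields germs at distinct points, and these can be joined into a single smooth function.

\section{Networks}

We turn to the form of the sign condition. Let $L'$ be a countable differential field containing $k(x)$. Any embedding $\iota\colon L' \to \C$ of fields over $k$ has a \emph{Taylor map}
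\[ a \; \mapsto \; \sum_\alpha \iota(\partial^\alpha a)\,(x - p)^\alpha/\alpha! \qquad\quad (p = \iota(x)) \]
This embeds $L'$ in the ring $\C[[x-p]]$ of formal series, preserves the derivations, and sends non-zero elements to units. We identify $L'$ with its image. Suppose that $n - \dim G$ series are killed by a foliation $G$ and have independent gradients at $p$. Completing them to a system of formal coordinates, we see that any other series killed by $G$ is a formal function of them. This function is real if all the series are.

Say that an embedding $L \to \C$ is \emph{real on essentials} if $p$ is real, and $e$ and the coordinates of the essential foliations become real series. The real and imaginary parts of a series killed by an essential foliation are then also killed by it.

\begin{lemma} \label{general}
For a general network, suppose that an embedding is real on essentials. Then every jet of the series $e$ is the jet of a computed germ.
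\end{lemma}
\begin{proof}
It suffices to compute $e$ with real formal functions at the neurons, since we can then truncate them. Let $R$ be the set of neurons not in $E$. For a vertex $t$, let $\cE_t$ be the set of essential foliations that kill $y_t$. For $v \in R$, let $\cE^v$ be the set of those contained in $G_v$. Note that $\cE_t \supseteq \cE^v$ if $t$ is $v$ or a parent of $v$. Call the neurons other than the sink \emph{hidden}.

For $\cB \subseteq \cE$, consider the matrix of coefficients of the $dy_t$ in the $\theta_v$. Its rows are indexed by the $v \in R$ with $\cE^v = \cB$, and its columns by the hidden $t$ with $\cE_t = \cB$. We claim that its rows are independent over $L$. If not, some combination $\omega = \sum_v \beta_v\theta_v$, with a coefficient $\beta_{v_0} \neq 0$, is also a combination of $de$ and of $dy_t$ with $\cE_t \supsetneq \cB$. We pass to $\Omega_{L/K}$, where $de = 0$. The coordinates of essential foliations are algebraic over $K$, by Lemma~\ref{essential}, so their differentials vanish too. Hence each of these $dy_t$ is killed by a member of $\cE_t \setminus \cB$, which is not contained in $G_{v_0}$. So $\omega$ is negligible at $G_{v_0}$. But $\bigoplus_{v \in R}M_v$ embeds in $\Omega_{L/K}$, by the choice of $E$, and $\omega$ has a non-zero component in $M_{v_0}$. This contradiction proves the claim.

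For each $\cB$ choose columns forming an invertible square submatrix, and call the corresponding neurons \emph{pivots}. We define series $Y_t$, depending on a parameter $\lambda$. For sources and the sink we put $Y_t = y_t$. For hidden neurons other than pivots we put $Y_t = \re y_t + \lambda \im y_t$. The pivots are then determined by the linear equations
\begin{equation} \label{lin}
Y_v \; = \; \sum_j \big(\re \iota(y_{v,1_j}) + \lambda \im \iota(y_{v,1_j})\big)\, Y_{t_j} \qquad (v \in R)
\end{equation}
where $t_j$ is the $j$th parent of $v$. These are solved by descending induction on $\cE^v$. This is possible for all but finitely many $\lambda$, as the chosen submatrices are invertible at $\lambda = \ii$. The same induction shows that every $Y_t$ is killed by all the members of $\cE_t$.

At $\lambda = \ii$ the $Y_t$ have the same gradients at $p$ as the $y_t$, since the latter gradients satisfy~(\ref{lin}). So, for each $v \in E$, the gradients of the $Y_t$ at the parents of $v$ have rank $c_v$. These gradients are rational in $\lambda$, and so the same holds for some real $\lambda$. Now $G_v$ kills $Y_v$ and the series at its parents, and therefore $Y_v$ is a real formal function of those series. For $v \in R$ this is true by~(\ref{lin}).
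\end{proof}

In a weighted network each neuron $v$ has a non-constant argument, so $G_v^\perp$ is a line. Further, $a_v \neq 0$, as it is a sum of distinct monomials, one for each path from $v$ to the sink. By~(\ref{pure}), the line $G_v^\perp$ lies in the support of $D\,de$, which is the union of the $G_w^\perp$ with $w \in E$. As these are lines or zero, \emph{the foliation of every neuron is essential}.

\begin{lemma} \label{layered}
The conclusion of Lemma~\ref{general} also holds for layered weighted networks.
\end{lemma}
\begin{proof}
We find real weights $w'_{vt}$ and real series $Y_t$, equal to $y_t$ at the sources and the sink, with the following property: for every neuron $v$, both $Y_v$ and $U_v = \sum_t w'_{vt}Y_t$ are killed by $G_v$, and $U_v$ has non-zero gradient at $p$. Then $Y_v$ is a real formal function of $U_v$, as required.

If $v$ is in layer $1$ then $u_v$ is a linear form. As $G_v$ is real, a non-zero multiple of $u_v$ is real, and we take that for $U_v$. Now fix a layer $l \geq 1$ other than the last. We choose the $Y_t$ for $t$ in layer $l$, and the weights into layer $l+1$. Say that a neuron $v$ of layer $l+1$ is \emph{mixed} if its parents do not all have the same foliation.

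Let $L_0$ be the differential subfield of $L$ generated by $k(x)$, the weights, and the $y_{t,\alpha}$ for neurons $t$ in layers below $l$. For $t$ in layer $l$, the argument $u_t$ and the coordinates of $G_t$ lie in $L_0$. The gradient of $u_v$ is $\sum_t w_{vt}\,y_{t,1}\,\mathrm{grad}\,u_t$, and the $y_{t,1}$ are algebraically independent over $L_0$. So, if $v$ is mixed, $G_v$ differs from all these $G_t$.

Let $L'$ be the field of fractions of $\C[[x-p]]$, with a bar denoting complex conjugation. We work in $\Omega_{L'/L_0}$, in which $L' \otimes_L \Omega_{L/L_0}$ embeds. There $dy_t = \theta_t$ for $t$ in layer $l$, and these generate the direct sum of the corresponding modules $M_t$ over $L'$. Both $dy_t$ and $d\bar{y}_t$ are killed by $G_t$, and the $d\bar{w}_{vt}$ are killed by all of $\cT$. For mixed $v$, the series $\bar{u}_v$ is a formal function of $u_v$; let $\kappa_v$ be the derivative of that function at $u_v$. The calculation in Lemma~\ref{diff} shows that $G_v$ kills $d\bar{u}_v - \kappa_v\,du_v$.

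Let $G$ be the foliation of some neuron of layer $l$, and let $C$ be the set of neurons of that layer with foliation $G$. Modulo elements negligible at $G$, the facts just listed give
\begin{equation} \label{conjugate}
\sum_{t \in C} \bar{w}_{vt}\,d\bar{y}_t \; \equiv \; \kappa_v \sum_{t \in C} w_{vt}\,dy_t \qquad (\mbox{$v$ mixed})
\end{equation}
and the $dy_t$ with $t \in C$ are linearly independent over $L'$. Applying $G$ to~(\ref{conjugate}), we see that $G$ kills $\kappa_v$ whenever $v$ has a parent in $C$. This happens for two different $G$, and so $\kappa_v$ is constant. It then has modulus $1$, and we can write it as $\nu_v/\bar{\nu}_v$. The series $\nu_vu_v$ is real, apart from its constant term.

Let $W$ be the complex matrix $(\nu_vw_{vt})$, with $v$ mixed and $t \in C$. By~(\ref{conjugate}), every row vector annihilating $\bar{W}$ annihilates $W$. So $W$ and $\bar{W}$ have the same column space, and $\im W = WN$ for some square matrix $N$. For real $\lambda$, the matrix
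\[ W' \; = \; \re W + \lambda\im W \; = \; W\big(1 + (\lambda - \ii)N\big) \]
is real, and is zero wherever there is no edge. It gives the weights from $C$ to the mixed neurons. Put $(y'_t)_{t \in C} = (1 + (\lambda - \ii)N)^{-1}(y_t)_{t \in C}$. For all but finitely many $\lambda$ these series are defined and have non-zero gradients at $p$, since that is so at $\lambda = \ii$. They are killed by $G$.

Doing this for every $G$, we have $\sum_t w'_{vt}y'_t = \nu_vu_v$ for all mixed $v$. Put $Y_t = \re y'_t + \lambda'\im y'_t$, for a real $\lambda'$ that keeps all the gradients at $p$ non-zero. For mixed $v$, $U_v$ then differs from $\nu_vu_v$ by a constant. For any other $v$ in layer $l+1$ we give one parent weight $1$ and the rest weight $0$.
\end{proof}

We can now prove the conjecture.

\begin{theorem}[Conjunctive Characterisation] \label{conj}
Every general network, and every layered weighted network, has a conjunctive criterion.
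\end{theorem}
\begin{proof}
Let $Q$ be the polynomial of Lemma~\ref{essential}, and consider its Hermite matrix $(\sum_l b_l^{i+j})_{0 \leq i,j < q}$. The leading principal minors of this matrix lie in $K$. By the Cauchy--Binet formula they are non-zero sums of squares in $L$. Multiplying them by squares of denominators gives differential polynomials $\Theta_1,\ldots,\Theta_q \notin \fp$ which are non-negative on all computed functions. Recall that a real polynomial has distinct real roots if, and only if, its Hermite matrix is positive definite~\cite{BCR98}.

Let $K_r$ be the subfield of $K$ generated over $k(x)$ by the derivatives of $e$ of order at most $r$. Choose $r$ so large that Theorem~\ref{solve} holds, the $\Theta_i$ have order at most $r$, and so does a characteristic set of $\fp$ for an orderly ranking~\cite{Kol73}. Each derivative of $e$ of higher order is then either a rational function of the derivatives of lower rank, or transcendental over them. So $K$ is purely transcendental over $K_r$.

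Call a point of $Z$ \emph{generic} if the only polynomials over $k$ vanishing there are those of $\fp_r$. We claim that the set
\[ Y \; = \; \{z \in Z \mid \Theta_i(z) > 0 \mbox{ for all } i\} \setminus J_H \]
has no generic points. A generic point $z$ gives an embedding $K_r \to \R$. This extends to an embedding $K \to \R$, and then to an embedding $\iota\colon L \to \C$. The elements of $K$ become real series. If the $\Theta_i(z)$ are positive, the numbers $\iota(b_l)$ are real and distinct. Conjugation permutes the series $b_l$, as they are the roots of $Q$, and it fixes their constant terms, so it fixes each of them. Thus $\iota$ is real on essentials. By Lemma~\ref{general} or~\ref{layered} we have $z \in J$, and so $z \in J_H$, by~(\ref{agree}). This proves the claim.

It follows that some $\Psi_1 \notin \fp$ vanishes on $Y$. For $Y$ is a finite union of subsets of $Z$, each defined by equations and strict inequalities over $k$. If one of them has no equation outside $\fp$, it is open in $Z$. As $k$ is countable, generic points are dense among the non-singular points of $Z$, and so that subset lies in the singular locus.

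Now take $\Psi = \Psi_1\Theta_1\cdots\Theta_q$, and take the $\Phi_j$ as in Theorem~\ref{criterion}. A computed germ with $\Psi[F](p) \neq 0$ satisfies the equations and the inequalities. Conversely, if a germ with $\Psi[F](p) \neq 0$ satisfies them, its $r$-jet is in $J_H$, and it is computed, by Theorem~\ref{solve}.
\end{proof}

There remain the weighted networks whose edges may skip layers. Theorem~\ref{criterion} applies to them, and we conclude by showing that its alternatives cannot be dispensed with. The final step is the easy half of Br\"ocker's fan criterion for basic semialgebraic sets~\cite{ABR96}.

\begin{theorem} \label{counter}
There is a weighted network with no conjunctive criterion.
\end{theorem}
\begin{proof}
Let $\cN^+$ have seven sources $x_1,\ldots,x_7$, followed by the levels
\[ \{t_1,t_2\} \qquad \{a\} \qquad \{b\} \qquad \{v_1,v_2\} \qquad \{o\} \]
with an edge from every vertex to every neuron of a later level. Our network $\cN$ is obtained from it by deleting the edges $t_1 \to v_1$ and $t_2 \to v_2$.

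In $\cN^+$ we have $u = \ell + Wy$, where $u$ and $y$ are the vectors of arguments and values of the neurons, $\ell$ is a vector of linear forms in $x$, and $W$ is the matrix of weights between neurons. For a diagonal matrix $\Lambda = (\lambda_t)$, replacing $y$ by $y + \Lambda u$ replaces $W$ by
\[ W^\Lambda \; = \; (1 + W\Lambda)^{-1}W \]
This amounts to adding linear functions to the activations, and leaves the output unchanged if $\lambda_o = 0$. Put
\[ \xi_j = \frac{w_{bt_j}}{w_{at_j}} \qquad \eta_i = \frac{w_{v_ia}}{w_{v_ib}} \qquad c_{ij} = \xi_j\eta_i - \frac{w_{ba}w_{v_it_j}}{w_{v_ib}w_{at_j}} \qquad C_{ij} = \frac{c_{ij}}{(\xi_j - \xi_{3-j})(\eta_i - \eta_{3-i})} \]
With $X = w_{ba}\lambda_a$ and $Y = w_{ba}\lambda_b$, summing over the paths from $t_j$ to $v_i$ gives
\[ (W^\Lambda)_{v_it_j} \; = \; \frac{w_{v_ib}w_{at_j}}{w_{ba}}\,\big((X - \xi_j)(Y - \eta_i) - c_{ij}\big) \]
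Write $X - \xi_1 = (\xi_1 - \xi_2)s$ and $Y - \eta_1 = (\eta_1 - \eta_2)s'$. The two entries with $i = j$ vanish just when $ss' = C_{11}$ and $(s+1)(s'+1) = C_{22}$. These equations have a real solution just when $\Delta_1 \geq 0$, where
\[ \Delta_1 = (1 + C_{11} - C_{22})^2 - 4C_{11} \qquad\qquad \Delta_2 = (1 + C_{12} - C_{21})^2 - 4C_{12} \]
In the same way $\Delta_2$ governs the two entries with $i \neq j$. So, for real weights at which none of the denominators vanishes:
\begin{enumerate}
\item[(a)] If $\Delta_1 \geq 0$ or $\Delta_2 \geq 0$, the function computed by $\cN^+$ is also computed by $\cN$ (in the second case, exchange $t_1$ and $t_2$).
\item[(b)] If the weights are those of $\cN$, then $\Delta_1 \geq 0$.
\end{enumerate}

We claim that $\Delta_1 + \Delta_2$ and $\Delta_1\Delta_2$ lie in the field $K$ of $\cN^+$. Passing from $W$ to $W^\Lambda$ translates the $\xi_j$ and the $\eta_i$, and preserves the $c_{ij}$. So it preserves the $C_{ij}$, as does rescaling the rows and columns of $W$. Exchanging $t_1$ and $t_2$, or $v_1$ and $v_2$, exchanges $\Delta_1$ and $\Delta_2$. By Lemma~\ref{essential}, it is therefore enough to show that the weight matrices $W$ and $W'$ of a pair of realisations differ only by these operations.

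Using a Taylor map, regard both realisations as formal complex networks. In the first, the $\ell_v$ are a basis of the linear forms, and the $u_v$ are formal coordinates. Let $f_v \in \C^7$ be the dual basis of the $\ell_v$, and put $h_t = \sum_v w_{vt}f_v$. Then
\[ x \; = \; \sum_t (u_tf_t - y_th_t) \]
The $t$th summand is a function of $u_t$ alone, and so the foliations determine the summands up to constants. Hence they determine the space $S_t = \langle f_t,h_t \rangle$ spanned by the non-constant coefficients of the $t$th summand. By Lemma~\ref{essential}, the second realisation has the same foliations, and so the same spaces, in some order.

These spaces determine the levels. The only line among them is $S_o$; modulo $S_o$, the only lines are $S_{v_1}$ and $S_{v_2}$; modulo these three, the only line is $S_b$; and similarly for $S_a$. So, after exchanges, we may assume that $S'_t = S_t$ for all $t$. The intersection of $S_t$ with the sum of the spaces of later levels is $\langle h_t \rangle$. Therefore $h'_t$ is a non-zero multiple of $h_t$, and $f'_t$ is a non-zero multiple of some $f_t + \lambda_th_t$. This says that $W'$ is $W^\Lambda$ with its rows and columns rescaled, and the claim is proved.

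We can thus write $\Delta_1 + \Delta_2 = B_1[e]/B_0[e]$ and $\Delta_1\Delta_2 = B_2[e]/B_0[e]$, for differential polynomials $B_0,B_1,B_2$. Suppose that $\cN$ has a conjunctive criterion. By~(a), its $\Phi_j$ vanish on the functions computed by $\cN^+$ for an open set of weights, and so for all weights. Substituting the output of $\cN^+$ makes $\Psi$, the $\Theta_i$, and $B_0$ into non-zero polynomials in $x$, the weights, and the $y_{v,\alpha}$. We may use $\Delta_1$, $\Delta_2$, $C_{11} - C_{22}$, and $C_{12} - C_{21}$ as coordinates in place of the four weights $w_{v_it_j}$. Fix all the coordinates other than $\Delta_1$ and $\Delta_2$, including $x = p$, at real values for which the denominators are non-zero and our polynomials remain non-zero polynomials in $\Delta_1$ and $\Delta_2$.

Consider the four points $(\Delta_1,\Delta_2) = (\pm\delta,\pm\delta^M)$, each of which is realised by interpolation. For $M$ large, and then $\delta > 0$ small, each of our polynomials is dominated at these points by a single monomial. So the product of its four values is positive. By~(a), three of the four functions are computed by $\cN$, and the $\Theta_i$ are positive for them. The $\Theta_i$ are therefore also positive for the fourth function $F$, the one with $\Delta_1,\Delta_2 < 0$. So, by the criterion, $\cN$ computes $F$ near $p$.

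Now $B_1[F]/B_0[F] < 0 < B_2[F]/B_0[F]$ at $p$. These inequalities persist if we perturb the weights of $\cN$ slightly, so that none of the denominators vanishes. They then imply that $\Delta_1 < 0$ for those weights, contradicting~(b).
\end{proof}

\end{document}
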